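\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,indentfirst}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{conv}[prop]{Convention}

\newcommand{\la}{\lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\de}{\delta}
\newcommand{\om}{\omega}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\bE}{\mathbb E}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\tr}{tr}

\title{Poisson Sampling and Completely Positive Entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a direct proof of Avni's theorem that free actions of completely positive entropy, of amenable groups with zero self entropy, are uniformly mixing and have countable Lebesgue spectrum. The proof observes the action along a Poisson process. It uses no tilings, no orbit equivalence, and no case of the theorem for another group.
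\end{abstract}

\section{Introduction}

\subsection{Kolmogorov Systems}

Rohlin and Sinai \cite{RS} proved that a transformation of completely positive entropy is uniformly mixing and has countable Lebesgue spectrum. Their argument conditions on the past, which has no canonical meaning in a general group. For countable amenable groups, the two conclusions were obtained by Rudolph and Weiss \cite{RW} and by Dooley and Golodets \cite{DG1}, by transferring them from $\mathbb Z$ along an orbit equivalence.

The version for continuous groups, conjectured by Thouvenot, is due to Avni \cite{Av}. He develops a tiling lemma, an ergodic theorem for castles, and a relative entropy for cross-sections, with Shannon--McMillan, Abramov and transfer theorems. He then uses the Connes--Feldman--Weiss theorem to reach the relative theory of $\mathbb Z$-actions. For a class of nilpotent Lie groups, there is another proof by restriction to a lattice \cite{DG2}.

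\subsection{Main Results}

We prove Avni's theorem starting from the definition of entropy. An action has \emph{completely positive entropy} (is CPE) if every non-trivial finite partition has positive entropy. We regard a partition $P$ as a function, and write $P_g(x)=P(gx)$. A set $F\subset G$ is \emph{$K$-separated} if $gh^{-1}\notin K$ for all distinct $g,h\in F$. Entropy and zero self entropy are recalled in Section \ref{sec:entropy}.

\begin{thm}\label{thm:main}
Let $G$ be a non-compact, locally compact, second countable, unimodular, amenable group, with a CPE action on a probability space $(X,m)$.
\begin{enumerate}
\item For every partition $P$ and $\ep>0$ there is a compact $K\subset G$ such that all finite non-empty $K$-separated sets $F$ satisfy
\[
\Bigl|\frac1{|F|}H\Bigl(\bigvee_{g\in F}P_g\Bigr)-H(P)\Bigr|<\ep .
\]
\item If $G$ has zero self entropy and the action is free, then the representation of $G$ on the space $L_2^0(X)$ of functions of mean zero is the sum of countably infinitely many copies of the regular representation.
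\end{enumerate}
\end{thm}

Part 1 needs neither freeness nor zero self entropy. In part 2 the constants must of course be removed. Non-compactness is no restriction, as the only compact group with zero self entropy is the trivial one.

In the proofs of \cite{Av}, freeness means that almost every stabilizer is trivial, and we use the word in this sense. The introduction of \cite{Av} asks only that each $g\ne1$ have a null set of fixed points. Section \ref{sec:free}, which is needed for nothing else, shows that the two conditions agree in our setting.

Besides standard facts about Shannon entropy and Hilbert spaces, the proof uses the Mecke formula for Poisson processes, the existence of a cross-section, and the basic comparison theory of projections. These are stated where they are needed.

\subsection{Organization}

Section \ref{sec:entropy} turns the CPE assumption into the statement that drives the whole proof: a Poisson sample of the orbit of $x$ that carries little entropy per unit volume says almost nothing about $x$.

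Section \ref{sec:mixing} deduces uniform mixing by computing the entropy of a sample in two different orders. Comparing two orders is the classical idea behind Pinsker's formula. Random orders go back to Kieffer \cite{Ki}, and Lemma \ref{lem:order} is a continuous analogue of the Kieffer--Pinsker formula of Alpeev, Meyerovitch and Ryu \cite{AMR}. The order we use is Matheron's dead leaves model.

Section \ref{sec:spectrum} treats the spectrum. Revealing the points of a sample one at a time gives martingale differences, as in \cite{RS}, and averaging them gives maps from $L_2(G)$ to $L_2^0(X)$. For countable groups, embeddings of $L_2^0(X)$ in a multiple of the regular representation were obtained by Hayes \cite{Ha} and Seward \cite{Se}. Like Seward, we prove two embeddings and apply the Schr\"oder--Bernstein theorem. His reverse embedding comes from Sinai's factor theorem. Ours uses functions supported near a cross-section, as does \cite{Av}, and a random selection in the style of Ab\'ert and Weiss \cite{AW}.

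\section{Entropy Theory for Poisson Samples}\label{sec:entropy}

\subsection{Entropy of Amenable Group Actions}

\begin{conv}
Throughout, $G$ and its CPE action are as in Theorem \ref{thm:main}, and $\la$ is a Haar measure, also written $dg$. As in \cite{Av}, we work in a model where $X$ is Polish and the action is continuous. Partitions are finite, and logarithms are to base 2. We put $f_g(x)=f(gx)$, and $P^D=\bigvee_{g\in D}P_g$ for countable $D\subset G$. Note that $(P^D)_g=P^{Dg}$.
\end{conv}

A compact $L\subset G$ is \emph{$(K,\eta)$-invariant} if $\la(KLK)<(1+\eta)\la(L)$. By amenability, such sets exist for all compact $K$ and $\eta>0$. A statement holds for \emph{sufficiently invariant} $L$ if, for some $K$ and $\eta$, it holds for all $(K,\eta)$-invariant $L$. Since $G$ is not compact, sufficiently invariant sets have arbitrarily large measure.

The following definitions are from \cite{OW}, in the form used in \cite{Av}.

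\begin{defn}
A \emph{$(P,L,\beta)$-ball} is a subset of $X$ in which any two points satisfy $\la\{g\in L:P(gx)\neq P(gy)\}<\beta\la(L)$. The partition $P$ has \emph{zero entropy} if, for every $\beta>0$ and all sufficiently invariant $L$, fewer than $2^{\beta\la(L)}$ such balls cover a set of measure at least $1-\beta$.
\end{defn}

\begin{defn}\label{def:zse}
The group $G$ has \emph{zero self entropy} if, for every compact $C$, every neighborhood $V$ of $1$, every $\eta>0$, and all sufficiently invariant $L$, the set $C$ is a union of at most $2^{\eta\la(L)}$ compact sets $D$ such that $\ell DD^{-1}\ell^{-1}\subset V$ for all $\ell\in L$.
\end{defn}

In \cite{Av} this is phrased with a right invariant metric $d$. To translate, use $d(\ell g,\ell h)=d(\ell gh^{-1}\ell^{-1},1)$.

\subsection{Samples}

Let $\om$ be a Poisson process on $G\times(0,\infty)$ with intensity $dg\,dr$. We call $g$ the position and $r$ the time of a point $(g,r)$. The law of $\om$ is invariant under right translation of the positions. Let $\Pi_t$ be the set of positions of the points of time less than $t$, counted with multiplicity. It is a \emph{Poisson set of intensity $t$}.

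The symbol $\bE$ denotes expectation over such auxiliary randomness, while $E(\cdot|\cdot)$, $H$, norms and inner products refer to $(X,m)$. The Mecke formula \cite[Chapter 4]{LP} says that
\[
\bE\sum_{b\in\om}\Psi(b,\om\setminus\{b\})=\int\bE\,\Psi(b,\om)\,db
\]
for non-negative $\Psi$, and hence for integrable $\Psi$ with values in $L_2(X)$.

\begin{defn}
A \emph{sample} is a random sigma-algebra on $X$ of the form $\cA=Q_1^{\Pi^1}\vee\dots\vee Q_k^{\Pi^k}$, where the $Q_j$ are partitions and the $\Pi^j$ are independent Poisson sets, of intensities $t_j$. Its \emph{cost} is $\sum t_jH(Q_j)$.
\end{defn}

Write $\cA|_K$ for the finite partition obtained by keeping only the positions in a compact set $K$. Then $\bE H(\cA|_K)\le\mathrm{cost}(\cA)\la(K)$. Conditioning on $\cA$ is the limit of conditioning on $\cA|_K$, so it depends measurably on the Poisson sets.

\begin{prop}\label{prop:key}
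For every $f\in L_2^0(X)$ and $\ep>0$ there is $\de>0$ such that every sample $\cA$ of cost less than $\de$ satisfies $\bE\|E(f|\cA)\|^2<\ep^2$. In particular, if a random function $Y$ is almost surely $\cA$-measurable, then
\[
|\bE\langle Y,f\rangle|\le\ep\,(\bE\|Y\|^2)^{1/2}.
\]
\end{prop}

\begin{proof}
We may take $f$ real. If the claim fails, there are independent samples $\cA_n$, of cost less than $2^{-n}$, such that $Y_n=E(f|\cA_n)$ satisfies $\bE\langle Y_n,f\rangle=\bE\|Y_n\|^2\ge\ep^2$. After passing to a subsequence, the functions $\bE Y_n$ converge weakly to a real $\psi\in L_2^0(X)$, and $\psi\ne0$. The partition $R=\{\psi>0\},\{\psi\le0\}$ is then non-trivial. We show that it has zero entropy, contradicting CPE.

In the Hilbert space of random elements of $L_2(X)$, the vectors $Y_n-\bE Y_n$ are bounded and, by independence, orthogonal. So $Y_n\to\psi$ weakly in this space. The elements that are almost surely measurable with respect to $\bigvee_{n>k}\cA_n$ form a closed subspace, which contains $Y_n$ for $n>k$. Hence, for every $k$, both $\psi$ and $R$ are almost surely measurable with respect to $\bigvee_{n>k}\cA_n$.

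Fix $\beta>0$ and put $\eta=\beta^2/12$. Let $e(R|Z)$ be the least probability of error in guessing $R$ from a partition $Z$. By martingale convergence, there are a sample $\cA=\cA_{k+1}\vee\dots\vee\cA_{k'}$ of cost less than $\eta$ and a compact $K$ such that $\bE\,e(R\,|\,\cA|_K)<\eta$. Let $L$ be any compact set with $\la(KL)<2\la(L)$, and put $Z=\cA|_{KL}$. Then $\bE H(Z)\le2\eta\la(L)$. By invariance, $\bE\,e(R_g|Z)<\eta$ for each $g\in L$. By Markov's inequality, some realization of $Z$ satisfies
\[
H(Z)\le6\eta\la(L),\qquad\int_Le(R_g|Z)\,dg\le3\eta\la(L).
\]
Discard the atoms of $Z$ of measure at most $2^{-\beta\la(L)}$. Discard also the points $x$ for which the best guess of $R(gx)$ from $Z(x)$ is wrong on a subset of $L$ of measure at least $\beta\la(L)/2$. Each step removes measure at most $6\eta/\beta=\beta/2$. Fewer than $2^{\beta\la(L)}$ atoms remain, and what is left of each is an $(R,L,\beta)$-ball.
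\end{proof}

\section{Uniform Mixing}\label{sec:mixing}

\subsection{Random Orders}

Fix a partition $P$. For Borel $B\subset G\times(0,\infty)$, let $P[B]$ be the join of the $P_g$ over the points $(g,r)\in\om\cap B$, and put
\[
\Phi(B)=\bE H(P\,|\,P[B]),\qquad\phi(r)=\Phi(G\times(0,r)).
\]
The function $\Phi$ is decreasing, and is continuous along increasing unions. Proposition \ref{prop:key}, applied to the centered indicators of the parts of $P$, shows that $\phi(r)\to H(P)$ as $r\to0$. Also, $\phi(r)\to0$ as $r\to\infty$, because $\bigcup_r\Pi_r$ is almost surely dense and $g\mapsto P_g$ is continuous in measure.

Fix $t>0$. Let $\tau:G\to\mathbb R$ be a random measurable function, independent of $\om$, whose law is invariant under right translations. Order the points $(g,r)\in G\times(0,t)$ first by $\tau(g)$ and then by $r$. For $0\le r\le t$, put
\[
B_r=\{\tau<\tau(1)\}\times(0,t)\ \cup\ \{\tau=\tau(1)\}\times(0,r),\qquad\phi_\tau(r)=\bE\,\Phi(B_r).
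\]
Thus $B_r$ is the past of $(1,r)$. The function $\phi_\tau$ is decreasing.

\begin{lem}\label{lem:order}
$\int_0^t\phi_\tau(r)\,dr=\int_0^t\phi(r)\,dr$.
\end{lem}

\begin{proof}
Let $M$ be compact. Expand $H(P[M\times(0,t)])$ by the chain rule in the order above, apply the Mecke formula, and translate $g$ to $1$. This gives
\[
\bE H(P[M\times(0,t)])=\int_M\int_0^t\bE\,\Phi\bigl(B_r\cap(Mg^{-1}\times(0,t))\bigr)\,dr\,dg .
\]
Take $M=DL$, where $D\ni1$ is compact and $L$ is $(D,\eta)$-invariant. Then $Mg^{-1}\supset D$ for $g\in L$, and so
\[
\int_0^t\phi_\tau\le\frac{\bE H(P[M\times(0,t)])}{\la(M)}\le\int_0^t\bE\,\Phi\bigl(B_r\cap(D\times(0,t))\bigr)\,dr+\eta tH(P).
\]
As $D$ increases to $G$ and $\eta\to0$, the middle term therefore tends to $\int_0^t\phi_\tau$. That term does not involve $\tau$, and $\phi_\tau=\phi$ when $\tau$ is constant.
\end{proof}

\begin{lem}\label{lem:leaves}
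For every compact $C\ni1$ and $\eta>0$, there are a function $\tau$ as above and a compact $K$ such that $\tau$ is constant on $C$ with probability at least $1-\eta$, and is almost surely one-to-one on any given finite $K$-separated set.
\end{lem}

\begin{proof}
Let $L$ be $(C^{-1}C,\eta)$-invariant, and put $W=LC^{-1}$. Take an independent copy of $\om$, and let $\tau(g)$ be the time of its earliest point with position in $Wg$. For $g\in C$ we have $L\subset Wg\subset LC^{-1}C$. So $\tau$ is constant on $C$ if the earliest point over $LC^{-1}C$ lies over $L$, which has probability at least $1-\eta$. If $gh^{-1}\notin K:=W^{-1}W$, then $Wg$ and $Wh$ are disjoint, so $\tau(g)\neq\tau(h)$ almost surely.
\end{proof}

\subsection{Proof of Uniform Mixing}

\begin{proof}[Proof of Theorem \ref{thm:main}, part 1]
Choose $0<s<t$ with $\phi(s)>H(P)-\ep$ and $\phi(t)<\ep$. Choose a compact $C\ni1$ so large that $\phi_C(r)=\Phi(C\times(0,r))\ge\phi(r)$ satisfies
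\[
\phi_C(t)<\ep,\qquad\int_0^t(\phi_C-\phi)<s\ep .
\]
Take $\tau$ and $K$ from Lemma \ref{lem:leaves}, with $\eta tH(P)<s\ep$. When $\tau$ is constant on $C$, the set $B_r$ contains $C\times(0,r)$. Hence $\phi_\tau\le\phi_C+\eta H(P)$. This gives $\phi_\tau(t)<2\ep$ and, by Lemma \ref{lem:order},
\[
s\phi_\tau(0)\ge\int_0^s\phi_\tau=\int_0^s\phi-\int_s^t(\phi_\tau-\phi)>s(H(P)-3\ep).
\]

Let $F$ be finite and $K$-separated. For $g\in F$, put
\[
\cF_g^-=P[\{\tau<\tau(g)\}\times(0,t)],\qquad\cF_g^+=P[\{\tau\le\tau(g)\}\times(0,t)].
\]
The values of $\tau$ on $F$ are distinct, and $\cF_g^-\subset\cF_g^+\subset\cF_h^-$ when $\tau(g)<\tau(h)$. Therefore
\[
H(P^F)\ge\sum_{g\in F}\bigl(H(P^F|\cF_g^-)-H(P^F|\cF_g^+)\bigr)\ge\sum_{g\in F}\bigl(H(P_g|\cF_g^-)-H(P_g|\cF_g^+)\bigr).
\]
The second inequality holds because $H(P^F|P_g\vee\cF_g^-)\ge H(P^F|P_g\vee\cF_g^+)$. By invariance, each term of the last sum has expectation $\phi_\tau(0)-\phi_\tau(t)>H(P)-5\ep$. Since $H(P^F)\le|F|H(P)$ always holds, we are done.
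\end{proof}

\section{The Spectrum}\label{sec:spectrum}

Let $\pi$ be the representation on $L_2^0(X)$, given by $\pi(g)f=f_{g^{-1}}$. Let $\rho$ be the right regular representation, which is isomorphic to the left one. An \emph{intertwiner} is a bounded equivariant operator. We write $\pi_1\le\pi_2$ if $\pi_1$ is isomorphic to a subrepresentation of $\pi_2$. By polar decomposition, this follows from an injective intertwiner $\pi_1\to\pi_2$, or from an intertwiner $\pi_2\to\pi_1$ with dense range.

\subsection{Intertwiners from Samples}

For $v\in L_2(X)$ and $\xi\in C_c(G)$, put $T_v\xi=\int\xi(g)v_g\,dg$. Then $\pi(h)T_v=T_v\rho(h)$, but $T_v$ need not be bounded on $L_2(G)$. Given a partition $Q$, a coarser partition $Q_0$, and $t>0$, we correct a $Q$-measurable function $\chi$ to
\[
\widetilde\chi=\frac1t\int_0^t\bE\bigl(\chi-E(\chi\,|\,Q_0\vee Q^{\Pi_r})\bigr)\,dr\ \in L_2^0(X).
\]

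\begin{lem}\label{lem:bessel}
If $\chi_1,\dots,\chi_n$ are orthonormal and $Q$-measurable, then for all $\xi_i\in C_c(G)$,
\[
\Bigl\|\sum_iT_{\widetilde\chi_i}\xi_i\Bigr\|^2\le\frac1t\sum_i\|\xi_i\|^2 .
\]
Thus the operators $T_i=\sqrt t\,T_{\widetilde\chi_i}$ extend to intertwiners $\rho\to\pi$, and $\sum T_iT_i^*\le1$.
\end{lem}

\begin{proof}
Put $w(g)=\sum_i\xi_i(g)(\chi_i)_g$. This is a $Q_g$-measurable function with $\|w(g)\|^2=\sum_i|\xi_i(g)|^2$. Put
\[
d(g,r)=w(g)-E\bigl(w(g)\,|\,(Q_0)_g\vee Q^{\Pi_r}\bigr).
\]
If $(g,r),(g',r')\in\om$ and $r<r'$, then $d(g,r)$ is $Q^{\Pi_{r'}}$-measurable, while $d(g',r')$ is orthogonal to all such functions. So the finite sum $Y=\sum_{(g,r)\in\om,\,r<t}d(g,r)$ has orthogonal terms, and
\[
\bE\|Y\|^2\le\bE\sum_{g\in\Pi_t}\|w(g)\|^2=t\sum_i\|\xi_i\|^2 .
\]
By the Mecke formula and the invariance of $\Pi_r$, we have $\bE Y=t\sum_iT_{\widetilde\chi_i}\xi_i$. Now use $\|\bE Y\|^2\le\bE\|Y\|^2$.
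\end{proof}

\begin{prop}\label{prop:upper}
$\pi\le\rho^{\oplus\infty}$.
\end{prop}

\begin{proof}
Let $f\in L_2^0(X)$ be a simple function, let $Q$ be its partition, and let $Q_0$ be trivial. By Proposition \ref{prop:key}, $\widetilde f\to f$ as $t\to0$. By Lemma \ref{lem:bessel}, $T_{\widetilde f}$ is an intertwiner, and an approximate identity shows that $\widetilde f$ is in the closure of its range. So the ranges of countably many intertwiners $\rho\to\pi$ span a dense subspace. A weighted sum of them is an intertwiner $\rho^{\oplus\infty}\to\pi$ with dense range.
\end{proof}

\subsection{Two Preparations}

\begin{lem}\label{lem:test}
Suppose that no $g\ne1$ acts trivially. For every $\beta>0$, there are $f:X\to[-1,1]$ of mean zero and a compact symmetric neighborhood $V$ of $1$ such that $\|1-|f|\|\le\beta$, and $|f(vx)-f(x)|\le\beta$ for all $v\in V^3$ and $x\in X$.
\end{lem}

\begin{proof}
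An invariant set gives a partition of zero entropy, so the action is ergodic. If $m$ had an atom, it would be carried by a finite orbit, on which some $g\ne1$ acts trivially. Hence there is $u:X\to\{\pm1\}$ of mean zero. Take $f=T_u\xi$, where $\xi\in C_c(G)$ is a probability density supported close to $1$.
\end{proof}

For the rest of this section, the action is free and $G$ has zero self entropy. We use the existence of a cross-section, due to Forrest; see \cite[Section 4]{KPV}. It provides a Borel set $S_0\subset X$ of points with trivial stabilizer, a compact symmetric neighborhood $U_0$ of $1$, and a finite non-zero measure $\mu$ on $S_0$, with two properties. First, $(u,y)\mapsto uy$ is one-to-one on $U_0\times S_0$. Second, for Borel sets $D\subset G$ and $S\subset S_0$, the function
\[
N_{D,S}(x)=\bigl|\{(g,y)\in D\times S:gy=x\}\bigr|
\]
has integral $\la(D)\mu(S)$. We rescale $\la$ so that $\mu(S_0)=1$. The elements $g$ counted by $N_{D,S_0}(x)$ give disjoint sets $gU_0$, so
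\begin{equation}\label{eq:packing}
N_{D,S_0}\le\la(DU_0)/\la(U_0).
\end{equation}

\begin{lem}\label{lem:markers}
There is $b\ge1$ such that, for every compact $K$ and all sufficiently invariant $L$, some Borel set $S\subset S_0$ satisfies:
\begin{enumerate}
\item If $y,gy\in S$ and $g\in K$, then $g=1$.
\item $1/4\le\la(L)\mu(S)\le\|N_{LU_0,S}\|\le b$.
\end{enumerate}
\end{lem}

\begin{proof}
We may take $K$ symmetric. Let $C=K\cup U_0L^{-1}LU_0$. By continuity and compactness, each $y\in S_0$ has a neighborhood $O$ with $gO\cap O=\emptyset$ for all $g\in C\setminus\mathrm{int}\,U_0$. Hence $S_0$ splits into countably many Borel classes, none of which contains both $y$ and $gy$ with $g\in C\setminus\{1\}$.

Keep each class independently with probability $p=1/\la(L)$. Let $S$ consist of the kept points $y$ for which $Ky$ contains no other kept point. Then 1 holds. By \eqref{eq:packing}, $|Ky\cap S_0|$ is bounded independently of $L$. So for large $\la(L)$, every $y$ lies in $S$ with probability at least $p/2$, and $\bE\,\la(L)\mu(S)\ge1/2$.

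Put $N=N_{LU_0,S}$ and $a=2/\la(U_0)$. By \eqref{eq:packing}, $N_{LU_0,S_0}(x)$ counts at most $a\la(L)$ points, and they lie in distinct classes. Hence $N(x)$ is at most a binomial variable of mean at most $a$, and $\bE\|N\|^2\le a+a^2\le b/4$, where $b=4(1+a)^2$. Some realization therefore satisfies
\[
\la(L)\mu(S)\ge\tfrac14+\|N\|^2/b .
\]
Since $\la(L)\mu(S)\le\int N\,dm\le\|N\|$, this implies 2.
\end{proof}

\subsection{Infinite Multiplicity}

\begin{prop}\label{prop:lower}
There is $c>0$ such that, for every $\xi\in L_2(G)$ and every $n$, there are intertwiners $T_1,\dots,T_n:\rho\to\pi$ with $\sum T_iT_i^*\le1$ and $\|T_i\xi\|\ge c\|\xi\|$ for all $i$.
\end{prop}

We label each point of a sparse cross-section by the signs of a function $f$ on a large region around it. A label that is hard to guess from a sample gives an intertwiner. If almost all labels were easy to guess, a cheap sample would predict $f$.

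\begin{proof}
Let $b$ be as in Lemma \ref{lem:markers}. Take $f$ and $V$ from Lemma \ref{lem:test} with $\beta=1/(16b)$. Take $\de$ from Proposition \ref{prop:key} for this $f$ and $\ep=1/(16b)$. Put $\sigma=\de\la(V)/(4b)$. We obtain $c=\sqrt\sigma/32$ for unit vectors $\xi\in C_c(G)$. Since the $T_i$ are contractions, $c/2$ then works for all $\xi$.

\smallskip\noindent\emph{Step 1: the labels.}
The function $\gamma(h)=\int\xi(g)\overline{\xi(hg)}\,dg$ is continuous and compactly supported, with $|\gamma|\le\gamma(1)=1$. Choose a compact symmetric neighborhood $W$ of $1$ such that $W^2\subset U_0$ and $\mathrm{Re}\,\gamma\ge1/2$ on $W^4$. Let $\eta>0$ be small and let $L$ be sufficiently invariant. Take $S$ from Lemma \ref{lem:markers} with $K=U_0(\mathrm{supp}\,\gamma)U_0$.

Apply Definition \ref{def:zse} to $W$, and translate the piece of largest measure on the right so that it contains $1$. We get a compact $U\subset W^2$ such that
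\[
\ell U\ell^{-1}\subset V\quad(\ell\in L),\qquad\kappa:=\la(U)\ge2^{-\eta\la(L)}\la(W).
\]
Put $A=US$ and $Q_0=\{A,X\setminus A\}$, so that $m(A)=\kappa\mu(S)$.

Let $\Lambda\subset L$ be maximal such that the sets $V\ell'$, $\ell'\in\Lambda$, are disjoint. Then $|\Lambda|\le2\la(L)/\la(V)$, and to each $\ell\in L$ we can assign, measurably, an $\ell'\in\Lambda$ with $\ell\in V^2\ell'$. Define $\Theta^\ell(uy)=\sign f(\ell'y)\in\{\pm1\}$ for $u\in U$ and $y\in S$, and $\Theta^\ell=0$ off $A$. Since $\ell u\in V^3\ell'$, we have
\begin{equation}\label{eq:theta}
\Theta^\ell f_\ell\ge|f_\ell|-1/8\quad\text{on }A.
\end{equation}
Let $Q$ be the partition generated by the functions $\Theta^\ell$. It has at most $2^{|\Lambda|}$ atoms in $A$, and each of them is a union of sets $Uy$. Put $t=\sigma/\kappa$. Call an atom $z\subset A$ of positive measure \emph{hard} if
\[
\bE\bigl\|1_z-E(1_z\,|\,Q_0\vee Q^{\Pi_t})\bigr\|^2\ge m(z)/16 .
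\]

\smallskip\noindent\emph{Step 2: hard atoms give intertwiners.}
Let $z$ be hard, and put $v=\widetilde{1_z}$. Then $v=0$ off $A$ and $v\ge0$ on $z$. Moreover,
\[
\int_zv\,dm=\frac1t\int_0^t\bE\bigl\|1_z-E(1_z\,|\,Q_0\vee Q^{\Pi_r})\bigr\|^2dr\ge m(z)/16 .
\]
If $x=uy\in A$ and $\gamma(h)\ne0$, then by the choice of $K$, we have $hx\in A$ exactly when $h\in Uu^{-1}$. In that case $hx\in Uy$. So for any $w\in L_2(X)$ vanishing off $A$,
\[
\langle T_w\xi,T_{1_z}\xi\rangle=\int_Xw(x)\int_G\gamma(h)1_z(hx)\,dh\,dm(x)=\int_zw\,\Gamma\,dm,
\]
where $\Gamma(uy)=\int_{Uu^{-1}}\gamma$ has real part in $[\kappa/2,\kappa]$. Taking $w=1_z$ and then $w=v$ gives
\[
\|T_{1_z}\xi\|^2\le\kappa m(z),\qquad\mathrm{Re}\,\langle T_v\xi,T_{1_z}\xi\rangle\ge\kappa m(z)/32 .
\]
Thus $\|T_v\xi\|\ge\sqrt{\kappa m(z)}/32$. Apply Lemma \ref{lem:bessel} to the orthonormal functions $1_z/\sqrt{m(z)}$, with $z$ hard. Each of the resulting intertwiners sends $\xi$ to a vector of norm at least $\sqrt{t\kappa}/32=c$.

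\smallskip\noindent\emph{Step 3: there are at least $n$ hard atoms.}
Suppose not. Let $Q'$ consist of $X\setminus A$, the hard atoms, and the rest of $A$. Let $\Pi'$ be an independent Poisson set of intensity $1/\kappa$. The sample $\cA=Q^{\Pi_t}\vee(Q')^{\Pi'}$ has cost
\[
\frac{\sigma H(Q)+H(Q')}{\kappa}\le\sigma\mu(S)|\Lambda|+\mu(S)\log n+(1+\sigma)\frac{H(Q_0)}{\kappa}.
\]
The first term is at most $2b\sigma/\la(V)=\de/2$, and the second is at most $b\log n/\la(L)$. Since $H(Q_0)\le m(A)\log(e/m(A))$,
\[
\frac{H(Q_0)}\kappa\le\frac b{\la(L)}\log\frac{4e\la(L)}\kappa\le b\eta+\frac b{\la(L)}\log\frac{4e\la(L)}{\la(W)} .
\]
So the cost is less than $\de$ once $\eta$ is small and $\la(L)$ is large.

We predict $f$ by the $\cA$-measurable function
\[
Y=\sum_{g\in\Pi'\cap L^{-1}}E\bigl((\Theta^{g^{-1}})_g\,\big|\,Q'_g\vee Q^{\Pi_t}\bigr).
\]
Its modulus at $x$ is at most $|\{g\in\Pi'\cap L^{-1}:gx\in A\}|$. This is a Poisson variable of mean
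\[
\nu(x)=\frac1\kappa\int_L1_A(\ell^{-1}x)\,d\ell\le N_{LU_0,S}(x).
\]
Hence $\|\nu\|\le b$ and $\bE\|Y\|^2\le b^2+b\le2b^2$. Also, $\int\nu\,dm=\la(L)\mu(S)\ge1/4$.

Put $\cF=Q'\vee Q^{\Pi_t}$. The hard atoms are $\cF$-measurable and $\cF\supset Q_0$. Summing over the atoms $z\subset A$, we get
\begin{align*}
\bE\|\Theta^\ell-E(\Theta^\ell|\cF)\|_1&\le\sum_z\bE\|1_z-E(1_z|\cF)\|_1\\
&=2\sum_z\bE\|1_z-E(1_z|\cF)\|^2\le m(A)/8 .
\end{align*}
Combining this with the Mecke formula for $\Pi'$, invariance, and \eqref{eq:theta},
\begin{align*}
\bE\langle Y,f\rangle&=\frac1\kappa\int_L\bE\langle E(\Theta^\ell|\cF),f_\ell\rangle\,d\ell\ge\frac1\kappa\int_L\int_A\bigl(|f_\ell|-\tfrac14\bigr)\,dm\,d\ell\\
&=\int_X\bigl(|f|-\tfrac14\bigr)\nu\,dm\ge\tfrac34\cdot\tfrac14-b\,\|1-|f|\|\ge\tfrac18 .
\end{align*}
But Proposition \ref{prop:key} bounds the left side by $\sqrt2\,b\,\ep<1/8$, a contradiction.
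\end{proof}

We use two facts from \cite[Sections V.1--V.2]{Ta}. A von Neumann algebra with no normal tracial state is properly infinite, and so contains a sequence of isometries with orthogonal ranges. Two representations that embed in each other are isomorphic.

\begin{proof}[Proof of Theorem \ref{thm:main}, part 2]
Suppose that the commutant of $\pi$ has a normal tracial state $\tr$. Being normal, $\tr$ is a sum of vector functionals. So there is $v\ne0$ with $\|Tv\|^2\le\tr(T^*T)$ for all $T$ in the commutant. By Proposition \ref{prop:upper}, there is an intertwiner $J:\pi\to\rho$ with $\|J\|\le1$ and $\xi:=Jv\neq0$. With $T_1,\dots,T_n$ as in Proposition \ref{prop:lower}, the operators $T_iJ$ lie in the commutant, and
\[
nc^2\|\xi\|^2\le\sum_i\|T_iJv\|^2\le\sum_i\tr(J^*T_i^*T_iJ)=\tr\Bigl(\sum_iT_iJJ^*T_i^*\Bigr)\le1 .
\]
This is false for large $n$. So the commutant is properly infinite, and $\pi^{\oplus\infty}\le\pi$.

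Proposition \ref{prop:lower}, applied to a countable dense set of $\xi$, gives countably many intertwiners $\rho\to\pi$ with no common kernel. Hence $\rho\le\pi^{\oplus\infty}$. Altogether,
\[
\rho^{\oplus\infty}\le\pi^{\oplus\infty}\le\pi\le\rho^{\oplus\infty},
\]
and therefore $\pi\cong\rho^{\oplus\infty}$.
\end{proof}

\section{Concluding Remarks on Freeness}\label{sec:free}

Part 2 of Theorem \ref{thm:main} remains true under the weaker meaning of freeness, and even for faithful actions, by the next proposition. For countable amenable groups it is due to Weiss; see Meyerovitch \cite{Me}, whose division into two cases we follow.

\begin{prop}
If $G$ has zero self entropy and no $g\neq1$ acts trivially, then almost every stabilizer $G_x$ is trivial.
\end{prop}

\begin{proof}
Choose right Haar measures $\la_x$ on the closed groups $G_x$, depending measurably on $x$. We first show that a cheap sample can locate elements of $G_x$. Fix an integer $n$ and compact symmetric neighborhoods $V,C$ of $1$. Take Borel functions $h_1,\dots,h_n$ of $y\in X$ and a random seed that are, for each $y$, independent with law proportional to $\la_y|_C$.

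Let $L$ be symmetric and sufficiently invariant, split $C$ as in Definition \ref{def:zse}, and let $Q(y)$ record the pieces containing the $h_i(y)$. Let $\Pi$ have intensity $1/\la(L)$. For every seed, $Q^\Pi$ has cost at most $n\eta$, which is as small as we wish. With probability $p=1-1/e$, the set $\Pi$ meets $L$. Its earliest point $g$ there is uniform on $L$. Given $x$ and $g$, the elements $k_i=g^{-1}h_i(gx)g\in G_x$ are independent, with law proportional to $\la_x|_{g^{-1}Cg}$. Furthermore, $Q(gx)$ determines elements $k_i'\in Vk_i$.

By ergodicity, the stabilizers are almost all compact or almost all non-compact.

\smallskip\noindent\emph{Compact stabilizers.}
Normalize $\la_x(G_x)=1$ and take $n=1$. Let $\alpha\in C_c(G)$ and $u\in L_2^0(X)$ be real. Put $Y=\alpha(k_1')$ if $g$ exists, and $Y=0$ otherwise. When $G_{gx}\subset C$, the law of $k_1$ is $\la_x$. So for large $C$ and small $V$, the number $\bE\langle Y,u\rangle$ is arbitrarily close to $p\int u(x)\la_x(\alpha)\,dm$, uniformly in $L$. By Proposition \ref{prop:key}, this integral vanishes. Hence $\la_x$, and with it $G_x$, is almost everywhere constant. This constant subgroup acts trivially, so it is trivial.

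\smallskip\noindent\emph{Non-compact stabilizers.}
Take $f$ and $V$ from Lemma \ref{lem:test} with $\beta=1/100$, and $\de$ from Proposition \ref{prop:key} with $\ep=1/20$. Add to $Q^\Pi$ a sample of $\sign f$ along an independent Poisson set $\Pi'$ of intensity $s=\de/2$. Let $n\ge1/(s\la(V))$, and put
\[
q(x,g)=\la_x(g^{-1}Cg)/\la_x(V^4).
\]
Since $\la_x$ is infinite, we can choose $C$ so that $q(x,1)\ge100n^2$ on a set of measure at least $0.9$. Then choose $L$ so that the total cost is less than $\de$. Conjugation by $g$ takes $\la_x$ to a multiple of $\la_{gx}$, so
\[
q(x,g)\,q(gx,g^{-1})=q(x,1)\,q(gx,1).
\]
The map $(x,g)\mapsto(gx,g^{-1})$ preserves $m\times\la|_L$. It follows that $q(x,g)\ge100n^2$ with probability at least $0.4$. In that case, with probability at least $0.99$, no $k_ik_j^{-1}$ with $i\ne j$ lies in $V^4$. The sets $Vk_i'$ are then disjoint, and $\Pi'$ meets their union with probability at least $p$.

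So, with probability at least $0.4\cdot0.99\,p^2>0.1$, the point $g$ exists and $\Pi'$ has an earliest point $g'$ in $\bigcup Vk_i'$. Put $Y=\sign f(g'x)$ on this event, and $Y=0$ otherwise. Then $Y$ is measurable with respect to the sample. Since $g'x\in V^2x$, we get $\bE\langle Y,f\rangle\ge0.1-3\beta>\ep$. This contradicts Proposition \ref{prop:key}.
\end{proof}

\end{document}
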